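# Laserless quantum gates for electric dipoles at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangling gates for trapped ions in thermal motion are derived from the normal modes of a Coulomb crystal, so their independence of temperature rests on the crystal being nearly harmonic. We show that no crystal is needed. Four non-overlapping pulses of a microwave electric-field gradient, applied alternately to two polar molecular ions, produce a maximally entangling gate when the Coulomb interaction is kept exactly. For any number of ions and almost every harmonic trap, the error tends to zero with increasing pulse length at every temperature. For motion of bounded energy it falls faster than any power of the pulse length. For two ions in an isotropic trap we also prove an explicit spectral gap, which sets the time scale of the gate.

---

Gates based on state-dependent forces do not require trapped ions to be in their motional ground state [1,2]. The advantage is greatest when the force comes from electrodes, since the optical wavelength then drops out of the problem [3]. Hudson and Campbell used this to construct electric-field gradient gates (EGGs) for polar molecular ions, with a two-qubit operation that is independent of phonon number [4]. Their derivation expands the Coulomb energy to second order, which leaves two limits on the temperature. First, higher orders make the mode frequencies, and with them the gate phase, depend on the phonon numbers [5]. Second, a hot enough crystal melts, and the normal modes cease to exist.

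Tolerance to thermal motion has since improved considerably. Adiabatic ramps suppress residual spin-motion entanglement [6,7], and have given errors of at most about $5\times10^{-4}$ with up to $\bar n=9.4$ phonons in the gate mode [8]. Shaped drives can handle unresolved modes or a nonlinear laser-ion coupling [9], and Coulomb anharmonicity has been analyzed as a correction [10]. To our knowledge, all such treatments start from ions localized near equilibrium positions. Crystallization is accordingly regarded as a requirement for gates between particles in a common well [11].

Here we remove both limits for a harmonic trap. We use two known tools: the exact separation of the center of mass (Kohn's theorem [12]), and the four-displacement loop of Milburn, Schneider, and James [2]. These are not sufficient, because a force on one ion also drives the relative motion, which is nonlinear and may be chaotic. We show that, to all orders of adiabatic perturbation theory, the relative motion keeps no record of the qubit state unless it is exactly resonant. We then prove that almost no trap is resonant. Finally, we bound the distance from resonance for two ions.

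Consider $N\ge2$ ions of equal mass $m$ and charge $q$, with (in Gaussian units)

$$
\mathcal H_o=\sum_i\left[\frac{\mathbf p_i^2}{2m}+\frac m2\left(\omega_x^2x_i^2+\omega_y^2y_i^2+\omega_z^2z_i^2\right)\right]+\sum_{i<j}\frac{q^2}{r_{ij}},
\tag{1}
$$

and write $\omega\equiv\omega_x$. Equation (1) describes a Paul trap in the secular approximation. It also describes an ideal Penning trap with its field along $x$, viewed in the frame rotating at half the cyclotron frequency $\omega_c$, where $\omega_y^2=\omega_z^2=\omega_c^2/4-\omega^2/2$.

Molecule $i$ carries a qubit with splitting $\Delta^{(i)}$ and transition dipole $d$. Two tones at $\Delta^{(i)}\pm\omega$, applied with amplitude $V_{\rm m}$ to quadrupole electrodes of field radius $r_o$, give in the rotating wave approximation [4]

$$
\mathcal H_d^{(i)}=f(t)\,\sigma_X^{(i)}x_i ,
\tag{2}
$$

where $f$ oscillates at $\omega$ with amplitude $2dV_{\rm m}/r_o^2$. Position cannot serve as an address in a fluid. We therefore take the two active molecules to occupy different hyperfine or Zeeman sublevels, with splittings well separated from each other and from those of any spectators. This also makes them distinguishable. All results below concern Eqs. (1) and (2).

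With $X$ the center-of-mass coordinate and $\xi_i=x_i-X$, we have $\mathcal H_o=\mathcal H_{\rm cm}+H$. The first term is exactly harmonic. The relative Hamiltonian $H$ contains the whole Coulomb interaction and has a discrete spectrum.

*Readout and single-qubit gates.* — These carry over from Ref. [4]. Single-qubit gates use a uniform field and do not depend on the ion positions. Equation (2) conserves the eigenvalue $s_i=\pm1$ of $\sigma_X^{(i)}$. In the interaction picture, and up to a phase independent of $s_i$, it acts on the center of mass as the displacement $D(s_i\beta)$, with

$$
\beta=-\frac{i}{\sqrt{2N\hbar m\omega}}\int f(t)e^{i\omega t}dt ,
\tag{3}
$$

whatever the relative motion is doing. If the center of mass is thermal with occupation $\bar n$, an ideal measurement of the displaced quadrature determines $s_i$ with error $\frac12{\rm erfc}\big(|\beta|/\sqrt{\bar n+1/2}\big)$. It also prepares the corresponding state. Only the entangling gate needs a new argument.

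*Two-qubit gate.* — Let $w(u)\ge0$ be a smooth envelope on $[0,1]$ with unit area and $w(1-u)=w(u)$, which vanishes with all its derivatives at both ends. One pulse is

$$
f(t)=\frac P\tau\,w(t/\tau)\sin[\omega(t-\tau/2)],\qquad \omega\tau\equiv\frac\pi2\pmod{2\pi}.
\tag{4}
$$

We apply this waveform four times in succession, to molecules 1, 2, 1, 2. The center of mass undergoes

$$
D(-is_2\beta)D(-s_1\beta)D(is_2\beta)D(s_1\beta)=e^{2i|\beta|^2s_1s_2}.
\tag{5}
$$

We choose $P$ so that $|\beta|^2=\pi/8$, which for long pulses gives $P\to\sqrt{\pi N\hbar m\omega}$. The target gate is then $\exp(i\frac\pi4\sigma_X^{(1)}\sigma_X^{(2)})$, and its calibration involves no property of the relative motion. A static offset $x_{\rm eq}$ from the microwave null adds the phase $s_ix_{\rm eq}\int f\,dt/\hbar$, which is zero by symmetry.

Let $\epsilon$ be the infidelity of the qubit output, maximized over pure qubit inputs. Let $\rho$ be the initial state of the relative motion, and $R_i^{s}$ the propagator of $H+sf(t)\xi_i$ over one pulse. A vector in which the qubits are in the target state contributes nothing to the infidelity. Hence, for any operator $R$ independent of the $s_i$,

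$$
\sqrt\epsilon\le\max_{s_1,s_2}\Big\|\big[(R_2^{s_2}R_1^{s_1})^2-R\big]\rho^{1/2}\Big\|_{\rm HS},
\tag{6}
$$

in the Hilbert-Schmidt norm. The state of the center of mass does not appear.

Reversing $s$ is the same as shifting the phase of the drive by $\pi$, and a slowly switched, nonresonant drive should leave no memory of its phase. To prove this, call the trap *resonant* if two eigenvalues of $H$ satisfy

$$
\mathcal E_1-\mathcal E_2=k\hbar\omega_x\quad\text{for some integer }k\ne0,
\tag{7}
$$

and suppose that it is not. We use an adiabatic expansion of the standard kind [13], with $\hbar=1$.

Let $\Pi$ project onto the eigenspace of $H$ with eigenvalue $\mathcal E$, and let $\psi$ lie in that space. With $u=t/\tau$ and $Z=se^{i\omega(t-\tau/2)}$, the drive is $Pw(Z-Z^{-1})\xi_i/(2i\tau)$. Inserting

$$
\Psi=e^{-i\mathcal Et}\sum_{j=0}^J\tau^{-j}\sum_{|k|\le j}Z^k\psi_{j,k}(u),\qquad\psi_{0,0}=\psi,
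\tag{8}
$$

into the Schrödinger equation gives

$$
(H-\mathcal E+k\omega)\psi_{j+1,k}=i\psi_{j,k}'-\frac{Pw}{2i}\xi_i(\psi_{j,k-1}-\psi_{j,k+1}).
\tag{9}
$$

For $k\ne0$ the operator on the left is invertible. For $k=0$ it determines $(1-\Pi)\psi_{j+1,0}$, provided that $\Pi$ annihilates the right side. That condition fixes $\Pi\psi_{j,0}'$, which we integrate from $\Pi\psi_{j,0}(0)=0$ for $j\ge1$. Every step is well defined, because $\xi_i^2$ is bounded by a multiple of $H$, so that $\xi_i$ times a resolvent is bounded.

The recursion does not contain $s$. By induction, all the $\psi_{j,k}'$, and all components other than $\Pi\psi_{j,0}$, vanish to infinite order at $u=0$ and $1$. Thus $\Psi$ starts at $\psi$, and it ends in the same eigenspace at a vector independent of $s$. It solves the Schrödinger equation with a residual $O(\tau^{-J-1})$, so its final value differs from $R_i^s\psi$ by $O(\tau^{-J})$.

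Only finitely many levels lie below any energy $E$. Applying this result to all four pulses, and taking $R=(R_2^+R_1^+)^2$ in Eq. (6), we obtain

$$
\boxed{\ \sqrt\epsilon\le2\sqrt{\Pr(H>E)}+C_J(\omega\tau)^{-J}\quad\text{for every }E\text{ and }J.\ }
\tag{10}
$$

The constant $C_J$ depends on the ions, the trap, $w$, and $E$, but not on the state. Choosing first $E$ and then $\tau$ shows that $\epsilon\to0$ for every motional state, including a thermal state at any temperature.

The separation of the pulses in time is what removes every order. If both molecules are driven at once, as in a smoothly ramped Mølmer-Sørensen gate near $\omega$, the same expansion shows that the gate still converges. However, its $1/\tau$ term contains $s_1s_2$ times the cross-polarizability of the two ions in the level $\mathcal E$. Any variation of that quantity among the occupied levels leaves an error of order $\tau^{-2}$ which calibration cannot remove.

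*Absence of resonances.* — We now prove that, for every $N$, the resonant triples $(\omega_x,\omega_y,\omega_z)$ have Lebesgue measure zero. The Coulomb interaction is essential here, since without it every trap is resonant. The plan is to follow a supposed resonance, by analytic continuation in the trap frequencies, until it becomes a relation among the normal modes of a cold chain. Hillairet and Haller have studied analytic eigenvalue branches in the semiclassical limit, where they tend to critical values of the potential [14]. We need in addition to steer the branches to the minimum and to control their rate of approach.

Set $\hbar=m=q=1$ and work on the space $\sum_i\mathbf r_i=0$. Write $H=T_\perp+T_z+U$ and $U=U_\perp+U_z+V$, where $\perp$ refers to $x$ and $y$. With $\rho_{ij}^2=x_{ij}^2+y_{ij}^2$, split the Coulomb energy $V$ into

$$
V_\perp=\sum_{i<j}\rho_{ij}^2/r_{ij}^3,\qquad V_z=\sum_{i<j}z_{ij}^2/r_{ij}^3 .
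$$

For a positive integer $b$, consider the path

$$
(\omega_x,\omega_y,\omega_z)\to(e^{-\zeta}\omega_x,\,e^{-\zeta}\omega_y,\,e^{-b\zeta}\omega_z).
\tag{11}
$$

Along it, $H$ is an analytic family with fixed domain and compact resolvent. Its eigenvalues therefore form countably many branches that are analytic for all real $\zeta$ [15]. For a given pair of branches and a given $k$, Eq. (7) holds either identically or at countably many points. By Fubini's theorem, for almost every trap, any resonance persists along the whole of each path (11).

We first take $b$ large. In this paragraph, operators stand for their expectation values on a branch $\mathcal E(\zeta)$. The Hellmann-Feynman and virial theorems give

$$
-\frac{d\mathcal E}{d\zeta}=2U_\perp+2bU_z,\qquad 2U_\perp=2T_\perp+V_\perp,\qquad 2U_z=2T_z+V_z .
$$

It follows that $\mathcal E\le2U_\perp+3U_z+V_\perp/2$. For each pair, use $\int\rho_{ij}^2r_{ij}^{-3}dz_{ij}=2$ and the one-dimensional inequality $\sup|\psi|^2\le\|\psi\|\|\psi'\|$. This gives $V_\perp\le N^2\sqrt{T_z}\le N^2\sqrt{U_z}$. For $b\ge2$, therefore,

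$$
-\frac{d\mathcal E}{d\zeta}\ge\mathcal E+(2b-3)U_z-\frac{N^2}2\sqrt{U_z}\ge\mathcal E-\frac{N^4}{16(2b-3)},
$$

and so, for $\zeta\ge0$,

$$
\mathcal E(\zeta)\le\mathcal E(0)e^{-\zeta}+\frac{N^4}{16(2b-3)}.
\tag{12}
$$

Define $B=[\min(\omega_x^2,\omega_y^2)/N]^{1/3}$, which decreases only as $e^{-2\zeta/3}$. Taking an integer $\zeta$ large, and then $b$ large, brings both resonant levels below $B/4$. These maps are countably many translations of the logarithms of the frequencies. It thus suffices to prove that traps with a resonance below $B/4$ have measure zero.

Fix such a trap. In the region $U<B$ we have $r_{ij}>1/B$, and hence

$$
V_\perp<NB^3\sum_i(x_i^2+y_i^2)\le2U_\perp
$$

unless all ions are on the $z$ axis. A critical point of $U$ requires $V_\perp=2U_\perp$, so every critical point in this region is a linear chain. The same inequality makes its transverse Hessian positive. On the axis, $U$ is strictly convex for each ordering of the ions. The only critical points below $B$ are therefore $N!$ equivalent nondegenerate minima, with a common value $U_0$.

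Now follow the path with $b=1$. After rescaling lengths and energies and subtracting $U_0$, the Hamiltonian is $-\frac{h^2}2\nabla^2+\bar U$, where $h=e^{-\zeta/3}$ and $\bar U=U-U_0$ is fixed. The resonance reads $\bar{\mathcal E}_1-\bar{\mathcal E}_2=kh\omega_x$. Each branch obeys

$$
h\frac{d\bar{\mathcal E}}{dh}=2K,\qquad K=\frac{h^2}2\|\nabla\psi\|^2,
\tag{13}
$$

where $\psi$ is its real normalized eigenfunction. In particular $\bar{\mathcal E}\le B_0/2$ for all $h\le1$, where $B_0=B/2-U_0$. We show next that $\bar{\mathcal E}=O(h)$. Constants $C$ in this argument are independent of $h$.

Let $G$ be a smooth function of $\bar U$ that equals $\bar U$ up to $B_0$, lies between $B_0$ and $\bar U$ beyond that, and is eventually constant. Multiplying the eigenvalue equation by $G\psi$ and integrating gives

$$
\frac{h^2}2\int G|\nabla\psi|^2+\langle G\bar U\rangle=\bar{\mathcal E}\langle G\rangle+\frac{h^2}4\langle\nabla^2G\rangle\le\bar{\mathcal E}\langle\bar U\rangle+Ch^2 .
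\tag{14}
$$

There is also a smooth vector field $Y$, supported in $U<B$, with $Y\cdot\nabla\bar U\ge0$ everywhere and $Y\cdot\nabla\bar U=\bar U$ for $\bar U\le B_0$. To construct it, take half the radial field in Morse coordinates near each minimum and $\bar U\nabla\bar U/|\nabla\bar U|^2$ elsewhere, join them with a partition of unity, and cut off. Its Jacobian $DY$ equals $\frac12$ at the minima, so $|DY-\frac12|\le C\sqrt G$ everywhere.

The virial identity for $Y$ is $\langle Y\cdot\nabla\bar U\rangle=h^2\int\nabla\psi\cdot DY\,\nabla\psi+O(h^2)$. The region $\bar U>B_0$ contributes at most $\langle G\bar U\rangle/B_0$ to $\langle\bar U\rangle$. With Eq. (14), these facts give

$$
\left(1-\bar{\mathcal E}/B_0\right)\langle\bar U\rangle\le K+Ch^2\int\sqrt G\,|\nabla\psi|^2+Ch^2 .
\tag{15}
$$

We use Eq. (15) twice. Since $G$ is bounded, it implies $\bar{\mathcal E}=K+\langle\bar U\rangle\le C(K+h^2)$. Equation (13) then gives $h\,d\bar{\mathcal E}/dh\ge\nu\bar{\mathcal E}-2h^2$ for some $0<\nu\le1$, which integrates to $\bar{\mathcal E}=O(h^\nu)$.

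Next, the zero-point energy ensures $h\le C\bar{\mathcal E}$. By Eq. (14) and the Cauchy-Schwarz inequality, the last two terms of Eq. (15) are then $O(\bar{\mathcal E}^{3/2})$. Hence $2K\ge\bar{\mathcal E}-C\bar{\mathcal E}^{3/2}$, or

$$
\frac d{dh}\ln\frac{\bar{\mathcal E}}h\ge-Ch^{\nu/2-1}.
\tag{16}
$$

The right side is integrable at zero, so $\bar{\mathcal E}/h$ is bounded.

For a confining potential with finitely many nondegenerate minima, the $j$th eigenvalue divided by $h$ converges to the $j$th level of the harmonic oscillators at those minima [16]. The repulsive singularities do not affect this statement, since the eigenvalues lie between those of a smoothly truncated potential and those with hard walls around the wells. Our two branches have bounded index, so along a sequence $h\to0$ both $\bar{\mathcal E}_1/h$ and $\bar{\mathcal E}_2/h$ converge to harmonic levels. Thus

$$
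k\omega_x=\sum_pm_p\omega_p
\tag{17}
$$

with integers $m_p$, where the sum runs over the relative modes of the chain.

The axial frequencies are independent of $\omega_x$. The transverse ones are $(\omega_{x,y}^2-\kappa_p\omega_z^2)^{1/2}$, with constants $\kappa_p>0$ that depend only on $N$ [5]. Continue Eq. (17) in $\omega_x^2$ through the upper half plane. The left side has a branch point at $\omega_x^2=0$, and the right side does not. For given $\omega_y$ and $\omega_z$, Eq. (17) therefore has at most countably many solutions. This completes the proof: **Eq. (10) holds for every $N$ and almost every harmonic trap.**

*Spectral gap for two ions.* — The argument above gives no time scale. We can obtain one for two ions in an isotropic trap, which in the Penning case means $\omega_c=\sqrt6\,\omega$. With $\mu=m/2$, define

$$
\ell=(q^2/\mu\omega^2)^{1/3},\qquad E_C=q^2/\ell,\qquad h=\hbar\omega/E_C .
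$$

In units $\hbar=\mu=\omega=1$, the levels $E_{n,l}$ are those of

$$
H_l=-\frac12\frac{d^2}{dr^2}+\frac{l(l+1)}{2r^2}+\frac{r^2}2+\frac gr,\qquad g=h^{-3/2}.
$$

We show that whenever $E_{n,l+1}\le E$,

$$
E_{n,l+1}-E_{n,l}\le1-\gamma,\qquad E_{n+1,l}-E_{n,l+1}\ge1+\gamma,\qquad\gamma=\frac g{8E^{3/2}} .
\tag{18}
$$

The method is a quantitative form of the factorization used in level-ordering theorems [17]. Put $\lambda=l+1$ and $a=g/(7E^{5/2})$. Since $E\ge\lambda+\frac32$ and $E\ge\frac32g^{2/3}$, we have $E\ge\frac52$ and $aE<0.08$.

For $\eta=-1$, let $v$ be the ground state of $H_l$. For $\eta=+1$, let $v$ be the positive, growing solution of $H_lv=-(\lambda+\frac12)v$ that is regular at the origin. Define

$$
W=v'/v=\lambda/r+\eta r+\phi,\qquad c=-\phi' .
$$

The Darboux partner $H_l-W'=H_{l+1}+c-\eta$ has levels $E_{n,l}$ for $\eta=+1$ and $E_{n+1,l}$ for $\eta=-1$. Both inequalities in Eq. (18) follow if adding $c$ to $H_{l+1}$ raises $E_{n,l+1}$ by at least $\gamma$.

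The Riccati equation for $\phi$ and its derivative are

$$
\phi'+\phi^2+2\phi(\lambda/r+\eta r)=2g/r-2\delta,
\tag{19}
$$

$$
c'+2Wc=S\equiv2(g-\lambda\phi)/r^2+2\eta\phi .
\tag{20}
$$

Here $\delta=0$ for $\eta=+1$, and $\delta=E_{0,l}-\lambda-\frac12>0$ for $\eta=-1$. The function $\phi$ is analytic at the origin, with $\phi(0)=g/\lambda$ and $c(0)>0$. With $v_0=r^\lambda e^{\eta r^2/2}$, Eq. (19) reads $(vv_0\phi)'=2(g/r-\delta)vv_0$. The product $vv_0\phi$ vanishes at the origin, and for $\eta=-1$ also at infinity, so $\phi>0$ in both cases.

Take $\eta=+1$. Equation (19) forces $\phi'<0$ wherever $\phi\ge g/\lambda$, so $\phi<g/\lambda$ for $r>0$. Then $S\ge2g/M$, where $M=\max(\lambda,r^2)$, and $(v^2c)'=v^2S$ shows that $c>0$. Let $y=r^2+\lambda^2/r^2+2g/r$, so that $W^2=y+2\lambda+c$.

We claim that $c>a(3E-y)$. This holds near the origin. At a first point of equality we would have $y<3E$ and $c<\frac14$, hence $W\le\frac32\sqrt y$, and also $c'\le-ay'\le2ay/r$. Since $M\le y$ and $M/r\le\sqrt y$, Eq. (20) would give

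$$
7E^{5/2}=\frac ga\le y^{3/2}+\tfrac32y^{3/2}(3E-y)\le5.2E^{3/2}+4.4E^{5/2},
$$

which is false for $E\ge\frac52$. Because $y\le2H_{l+1}$, we conclude that $H_{l+1}+c\ge(1-2a)H_{l+1}+3aE$. The level rises by at least $aE>\gamma$.

Take $\eta=-1$. On a maximal interval with $c<0$, the function $r^2S/2=g-\phi(\lambda+r^2)$ would decrease. Then $(v^2c)'$ could change sign only from positive to negative, which is impossible for a negative function that vanishes at both ends. Thus $c\ge0$. Multiplying Eq. (20) by $r^2$ and differentiating gives

$$
c''+2(W+1/r)c'=2c^2+8c-4(1+c)\phi/r ,
\tag{21}
$$

and in particular $c'(0)<0$.

We claim that $c+ar^2\ge2aE$. Otherwise this function has a minimum below $2aE$ at some $r>0$, where $c'=-2ar$ and $c''\ge-2a$. Write $r^2=\varrho E$, so that $0\le c<aE(2-\varrho)$. At that point Eqs. (21) and (20) give

$$
(1+c-ar^2)\frac\phi r\le\frac{c^2}2+2c+a\left(\lambda+\tfrac32-r^2\right)\le aE(5.2-3\varrho),
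$$

$$
g=\phi\,[\lambda+r^2(1+c)]-ar^3+rc(\lambda-r^2).
$$

Using $\lambda<E$ and $ar^2<0.16$, we would obtain

$$
7\le1.2\sqrt\varrho\,(1+\varrho)(5.2-3\varrho)+\sqrt\varrho\,(2-\varrho)\max(1-\varrho,0).
$$

The two terms never exceed $5.5$ and $0.7$, so the claim holds.

Subtracting $ar^2$ from $H_{l+1}$ lowers the trap frequency to $\sqrt{1-2a}$. By scaling, each level remains at least $\sqrt{1-2a}\ge1-a-a^2$ times its original value. The net rise is therefore at least $2aE-(a+a^2)E>\gamma$, which proves Eq. (18).

The coordinate $x=x_1-x_2$ changes $l$ by one, and $E_{n,l}$ increases with each index. Hence every transition frequency of $x$ between levels below $E$ differs from $\omega$ by at least

$$
\gamma=\frac\omega8\left(\frac{E_C}E\right)^{3/2}
\tag{22}
$$

in physical units. The classical detuning of nearly circular orbits at high energy is only twice this value.

*Gate time for two ions.* — We now convert the gap into an error bound, using the smallness of $h$ for real ions. Measure length in $\ell$, energy in $E_C$, and time in $1/\omega$, so that $H=-\frac{h^2}2\nabla^2+\frac{r^2}2+\frac1r$. Fix $E'<E''<E$, and let the initial relative energy be at most $E'$. In the interaction picture, a pulse is generated by $\pm s\,h^{-1/2}F(t)x(t)$. Here $F$ is the waveform (4) with $P$ replaced by $Q=P/(2\sqrt{\hbar\mu\omega})\approx\sqrt\pi$.

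Let $\tilde x=\chi(H)x\chi(H)$, where $\chi$ falls smoothly from 1 at $E''$ to 0 at $E$. States below $E$ are exponentially small near $r=0$, so the singularity can be smoothed there and the standard semiclassical calculus applies [18]. In particular, $\tilde x$ is the Weyl quantization of a smooth, compactly supported symbol up to $O(h^\infty)$, meaning an error smaller than every power of $h$. Its commutator with a smooth function of $H$ is $O(h)$. Also, $x$ connects a bounded energy window to energies separated from it only at $O(h^\infty)$.

We may replace $x$ by $\tilde x$ at a cost $O(h^\infty)$, uniformly in $\tau$. To see this, take $\chi_0=1$ and smooth steps $\chi_1(H),\chi_2(H),\dots$ that rise from 0 to 1 on successive separated intervals inside $(E',E'')$. Under the truncated evolution,

$$
\frac d{dt}\|\chi_{j+1}\psi\|\le|F|\left(C\sqrt h\,\|\chi_j\psi\|+O(h^\infty)\right).
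$$

Since $\int|F|dt$ is bounded, $\|\chi_j\psi\|=O(h^{j/2})$. Therefore $(x-\tilde x)\psi=O(h^\infty)$, and Duhamel's formula justifies the replacement.

Define $A(t)=\pm h^{-1/2}\int_0^tF(t')\tilde x(t')dt'$, and factor $e^{-isA}$ out of the propagator. The remaining factor has the exact generator

$$
i\int_0^1\theta\,e^{i\theta sA}[A,\dot A]e^{-i\theta sA}\,d\theta .
$$

This differs by at most $\frac13\|[A,[A,\dot A]]\|$ from $\frac i2[A,\dot A]$, which does not contain $s$. Each pulse therefore differs from a qubit-independent unitary by at most

$$
\|A(\tau)\|+\frac13\int_0^\tau\|[A,[A,\dot A]]\|\,dt .
\tag{23}
$$

For the first term, Eq. (22) says that $e^{\pm it}\tilde x(t)$ has no frequencies in $(-\gamma,\gamma)$. The Bohr-Favard inequality bounds the $k$th oscillatory antiderivative of such a function by $\frac\pi2\gamma^{-k}$ times its supremum [19]. Since $\|\tilde x\|\le\sqrt{2E}$, integrating by parts $k$ times gives

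$$
\|A(\tau)\|\le\frac\pi2Q\sqrt{2E/h}\;\|w^{(k)}\|_1(\gamma\tau)^{-k}.
$$

For the second term, we use the fact that derivatives of the classical flow grow only polynomially in time. Below $E$ the ions never touch. The radial potential is strictly convex, so the radial motion is periodic with a smooth period, while the direction of $\mathbf r$ turns through the rotation vector $\mathbf L\int dt/r^2$.

Egorov's theorem with its Duhamel remainder [18] then shows that $\tilde x(t)$ is the quantization of the classically evolved symbol, up to $h^2$ times a polynomial in $|t|$. Each commutator of quantized symbols supplies a factor $h$. Thus, for some integer $n_0$,

$$
\|[\tilde x(t_1),[\tilde x(t_2),\tilde x(t)]]\|\le Ch^2(1+|t_1-t|)^{n_0}(1+|t_2-t|)^{n_0}.
$$

Because of the gap, each antiderivative of $e^{\pm it}\tilde x(t)$ is its convolution with a rapidly decaying kernel. Integrate $A(t)$ by parts $n_0+1$ times. The boundary terms carry at least one factor $1/\tau$, and the remainder has weight $O(\tau^{-n_0-2})$ spread over a time $\tau$. Hence

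$$
A(t)=h^{-1/2}\int\mathcal K_t(t')\tilde x(t')dt',\qquad\int|\mathcal K_t(t')|(1+|t-t'|)^{n_0}dt'\le C/\tau .
$$

The second term in Eq. (23) is consequently $O(\sqrt h/\tau^2)$. Adding the four pulses and restoring units, we find for every $k\ge1$

$$
\boxed{\ \sqrt\epsilon\le2\pi Q\sqrt{\frac{2E}{\hbar\omega}}\;\frac{\|w^{(k)}\|_1}{(\gamma\tau)^k}+\frac{C\sqrt h}{(\omega\tau)^2}+O(h^\infty).\ }
\tag{24}
$$

The unspecified constants depend only on $w$, $E/E_C$, and $E'/E_C$. Population above $E'$ adds $2\sqrt{\Pr(H>E')}$, as in Eq. (10). At a fixed ratio of motional to Coulomb energy, the required $\omega\tau$ therefore grows more slowly than any power of the phonon number.

As an example, take the parameters of Ref. [4]: $^{29}$Si$^{16}$O$^+$ with $d=2.3$ D, $\omega=2\pi\cdot1$ MHz, and $r_o=0.5$ mm. Then $E_C/k_B=3.1$ K and $h=1.5\times10^{-5}$. Let $w$ be a slightly smoothed version of $\frac{128}{35}\sin^8\pi u$, whose Fourier series gives $\|w^{(8)}\|_1<1750\,(2\pi)^8$.

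The cutoff $E=20E_C$ lies $14k_BT$ above the potential minimum at $T=4$ K, where $\bar n\approx8\times10^4$. It gives $\gamma=2\pi\cdot1.4$ kHz, and the first term of Eq. (24) is below $10^{-3}$ for $\tau=15$ ms, with a peak voltage of $0.07$ V. At $T=0.5$ K, the choice $E=4E_C$ gives the same bound for $\tau=1.2$ ms and $0.9$ V. In both cases the coefficient of $C$ is below $10^{-10}$. We have not evaluated the remainder constants, so these times are estimates and do not certify a total error.

*Limits of the model.* — The gate exchanges speed for tolerance to temperature. For a large, hot cloud the levels are dense, and $C_J$ in Eq. (10) may be very large. Equations (1) and (2) also omit trap anharmonicity, unequal masses, rf and anomalous heating, and motion-dependent qubit shifts. Each would have to be assessed for a particular apparatus. A carrier drive about $X$ commutes with both equations, so it can be added to decouple qubit shifts.

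A static error $\delta\omega$ in the trap frequency leaves a residual displacement, whose effect grows with $\bar n$. It can be suppressed in the manner of Ref. [20]. Use $n+1$ pairs of pulses, and scale pair $j=0,\dots,n$ by $\binom nj$. The phase in Eq. (5) becomes $2|\beta|^2\binom{2n-1}ns_1s_2$, and the residual displacement from each molecule has magnitude $|\beta|\,|2\sin(\delta\omega\,\tau)|^n$. Our bounds on the relative motion were proved one pulse at a time, so they hold for these sequences with adjusted constants.

In summary, the independence of EGGs from thermal motion survives the full Coulomb interaction. In almost every harmonic trap, a universal gate set can be performed with arbitrarily small error on any number of ions at any temperature, whether or not they form a crystal. Driving the two qubits at different times removes the error from the relative motion to all orders in the inverse pulse length. The proofs use only a force linear in position, so they apply equally to atomic ions or electrons driven by magnetic-field gradients, provided the two qubits can be addressed separately.
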